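\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\g{\mathbf g}
\def\h{\mathbf h}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\X{\mathbf X}
\def\Hset{\mathcal H}
\def\In{\mathcal I}
\def\St{\mathcal S}
\def\Ex{\mathbb E}

\begin{document}
\title{An Elementary Degrees of Freedom Converse for the Broadcast Channel with Static and Dynamic Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the links of a broadcast channel fade on different time scales, a transmitter without channel state information (CSI) can deliver more than one degree of freedom to single-antenna receivers. Fadel and Nosratinia gave an outer bound for such a channel with static and dynamic receivers, which limits the sum degrees of freedom to $4/3$. Their argument uses an outer bound for multilevel broadcast channels, the extremal entropy inequality, and a log-determinant lemma. This paper proves the same theorem without any of the three. The outputs of one receiver are replaced by those of the other, a few blocks at a time, and each replacement is controlled by the chain rule and a reflection of the channel vector. The proof is self-contained and covers all numbers of antennas and users, all coherence times, and all offsets. It also avoids an intermediate inequality of the original argument, which is shown to fail with three transmit antennas.
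\end{abstract}

\begin{IEEEkeywords}
Blind interference alignment, Block fading, Broadcast channel, Coherence diversity, Degrees of freedom, Outer bound.
\end{IEEEkeywords}

\section{Introduction}

A transmitter with no channel state information (CSIT) cannot distinguish two receivers whose fading processes have the same law. It can distinguish receivers whose channels change at different times. A converse must then answer the following question: how much more can one receiver learn about the input than the other?

The question has the following background. For statistically equivalent receivers, time sharing is optimal in degrees of freedom~\cite{Huang,Vaze}. Jafar~\cite{Jafar} showed that staggered fading blocks permit blind interference alignment, which gives $4/3$ degrees of freedom to two receivers that know their channels (CSIR). Zhou and Zhang~\cite{Zhou} attained this value for equal coherence times and a range of offsets. Fadel and Nosratinia~\cite{Disparity} studied unequal coherence times without free CSIR, with an outer bound for aligned blocks whose lengths have integer ratios.

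The closest work is~\cite{FN}, where the same authors consider static receivers with CSIR together with dynamic receivers without it. Its main converse, \cite[Theorem~2]{FN}, bounds the degrees of freedom without CSIT for arbitrary coherence times and offset. The proof extends the K\"orner--Marton bound~\cite{Marton} to multiuser multilevel channels, then applies the extremal entropy inequality~\cite{Liu} and a lemma of Yi {\em et al.}~\cite{Yi}.

This paper derives that theorem from Fano's inequality and the basic properties of entropy, with no single-letterization and no optimization over covariance matrices. The central observation is that a dynamic channel vector and a suitable mirror image of it have the same law, while their difference is parallel to the static channel vector. It follows that a static receiver learns at most $3/2$ times as much as a dynamic one, apart from a term due to block boundaries. Combining this with a simple bound in the opposite direction gives $4/3$. The results of~\cite{FN} on delayed and hybrid CSIT are not considered here.

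Several ingredients have precedents. Statistically equivalent copies of a receiver are a standard converse tool~\cite{Huang,Vaze,Tandon,Lu}. The telescoping sum below is the one behind the Csisz\'ar sum identity~\cite{EGK}. Recovering one linear projection from two others is the starting point of sum-difference estimates~\cite{KT}. Comparing correlated with independent choices through sums of marginal gains comes from the correlation gap of submodular functions~\cite{CCPV,ADSY}, although the general constant $e/(e-1)>3/2$ is too large for the present purpose. The single-user bound in the Appendix is known~\cite{Zheng}, and is reproved by the duality method of~\cite{Lapidoth,Durisi}.

\section{System Model}

A transmitter with $N_t$ antennas sends independent private messages to $m'$ static and $m$ dynamic single-antenna users. In slot $t$ they receive
\begin{align}
y'_j(t)&=\g_j^\dagger(t)\x(t)+z'_j(t), \quad j=1,\ldots,m',\nonumber\\
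y_i(t)&=\h_i^\dagger(t)\x(t)+z_i(t), \quad i=1,\ldots,m, \label{eq:model}
\end{align}
with i.i.d.\ $\mathcal{CN}(0,1)$ noise. The vectors $\g_j$ are constant on {\em static blocks} of length $T'$, and the vectors $\h_i$ on {\em dynamic blocks} of length $T\le T'$. They are $\mathcal{CN}(\mathbf 0,\mathbf I)$ and independent across users and blocks. The offset between the two block grids, modulo $T$, is $\Delta T$. The assumption $N_t\ge m+m'$ of~\cite{FN} is not needed.

A static user knows its own channel and a dynamic user does not. Any user may know the channels of the others. There is no CSIT, so the messages and the codeword $X=(\x(1),\ldots,\x(n))$ are independent of the set $\Hset$ of all channel vectors. The powers $P_t=\Ex\|\x(t)\|^2$ satisfy $\sum_tP_t\le n\rho$, where $\rho>1$. Logarithms are natural.

The degrees of freedom $d'_j,d_i$ are the limits, as $\rho\to\infty$, of achievable rates divided by $\log\rho$. Write
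\[
d'=\sum_jd'_j,\qquad d=\sum_id_i,\qquad T'=kT+w\quad(k\ge1,\ 0\le w<T).
\]
We fix codes that achieve these degrees of freedom, and write $a\lesssim b$ when $\limsup_{\rho\to\infty}\limsup_{n\to\infty}(a-b)\le0$.

\section{Outer Bound without CSIT}

Section~\ref{sec:reduce} reduces the problem to comparing two receivers. The comparison is made in Sections~\ref{sec:reflect} and~\ref{sec:compare}, and the outer bound follows in Section~\ref{sec:outer}.

\subsection{Reduction to One Static and One Dynamic User}
\label{sec:reduce}

Let $Y$ and $Y'$ be the output sequences of the first dynamic and the first static user. Let $Y_E,Y'_E$ be their samples in a set $E$ of slots, where slots outside $1,\ldots,n$ are always ignored. Let $M$ collect the dynamic messages and $M'$ the static ones. For disjoint collections $V,W$ of samples, define
\[
F(V|W)=\frac{I(X;V|W,M,\Hset)}{n\log\rho}
=\frac{h(V|W,M,\Hset)-|V|\log(\pi e)}{n\log\rho}.
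\]
Thus $F$ is nonnegative, obeys the chain rule, and does not increase when $W$ is enlarged. Since $\Hset$ is independent of $(M,X)$, the fading enters $F(V|W)$ only through the joint law of the channel vectors of the samples in $V$ and $W$.

The Gaussian maximum entropy bound and $\log(1+P_t)\le\log\rho+P_t/\rho$ give
\begin{equation}
F(Y_E),\,F(Y'_E)\le\frac{|E|}{n}+\eta(E),\qquad
\eta(E)=\sum_{t\in E}\frac{\kappa+P_t/\rho}{n\log\rho}. \label{eq:size}
\end{equation}
Here $\kappa>0$ depends only on $N_t$ and is fixed in the proof of Lemma~\ref{lem:local}. Over any number of disjoint sets, the errors $\eta(E)$ add up to at most $(\kappa+1)/\log\rho$.

Define $F'$ in the same way with $M'$ in place of $M$. Every property proved below for $F$ also holds for $F'$.

Users of one class are statistically equivalent, so the first can run the decoders of all of them. Hence $M$ is decodable from $(Y,\Hset)$ and $M'$ from $(Y',\Hset)$. Moreover,
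\begin{align*}
I(M;Y|\Hset)&=I(X;Y|\Hset)-I(X;Y|M,\Hset),\\
I(M';Y'|\Hset)&\le I(M';Y'|M,\Hset)\le I(X;Y'|M,\Hset),
\end{align*}
and $I(X;Y|\Hset)\le n\log(1+\rho)$. Fano's inequality, used also with the two users interchanged, yields
\begin{equation}
d\lesssim1-F(Y),\quad d'\lesssim F(Y'),\qquad
d'\lesssim1-F'(Y'),\quad d\lesssim F'(Y). \label{eq:fano}
\end{equation}

\subsection{Exchange and Reflection}
\label{sec:reflect}

A {\em piece} is a nonempty intersection of a static block and a dynamic block. A {\em matching} is a union of pieces no two of which lie in the same static block or the same dynamic block.

\begin{lemma}
\label{lem:local}
Let $E$ be a matching. Let $W$ be a collection of samples of $Y$ and $Y'$ outside $E$, with no sample of $Y$ from a dynamic block that meets $E$. Then
\begin{equation}
F(Y'_E|Y_E,W)\le F(Y_E|W)+\eta(E). \label{eq:reflect}
\end{equation}
If $W$ also has no sample of $Y'$ from a static block that meets $E$, then
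\begin{equation}
F(Y'_E|W)=F(Y_E|W). \label{eq:exchange}
\end{equation}
\end{lemma}

\begin{IEEEproof}
On both sides of~\eqref{eq:exchange}, the pieces of $E$ carry i.i.d.\ $\mathcal{CN}(\mathbf 0,\mathbf I)$ channel vectors that are independent of those in $W$. This proves~\eqref{eq:exchange}.

For~\eqref{eq:reflect}, on each piece of $E$, with channel vectors $\g$ and $\h$, put
\[
\tilde\h=\Big(\mathbf I-\frac{2\g\g^\dagger}{\|\g\|^2}\Big)\h,\qquad
\tilde y(t)=\tilde\h^\dagger\x(t)+\tilde z(t),
\]
where $\tilde z$ is fresh noise. The matrix is unitary, and different pieces have independent vectors $\h$, none of which occurs in $W$. So the vectors $\tilde\h$ are again i.i.d.\ $\mathcal{CN}(\mathbf 0,\mathbf I)$ and independent of the channel vectors in $W$. Therefore $F(\tilde Y_E|W)=F(Y_E|W)$.

With $\alpha=2\h^\dagger\g/\|\g\|^2$ we have $\h^\dagger-\tilde\h^\dagger=\alpha\g^\dagger$, so
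\[
y'(t)-\frac{y(t)-\tilde y(t)}{\alpha}=z'(t)-\frac{z(t)-\tilde z(t)}{\alpha}.
\]
Given $\Hset$, the right side is Gaussian with variance $1+2/|\alpha|^2$. Set $\kappa=\Ex\log(1+2/|\alpha|^2)$, which is finite because $\alpha\|\g\|/2\sim\mathcal{CN}(0,1)$. Then $F(Y'_E|Y_E,\tilde Y_E)\le\eta(E)$, and
\[
F(Y'_E|Y_E,W)\le F(\tilde Y_E|W)+F(Y'_E|Y_E,\tilde Y_E)\le F(Y_E|W)+\eta(E).
\]
\end{IEEEproof}

\subsection{Comparison of the Two Receivers}
\label{sec:compare}

A dynamic block is {\em inner} if it lies in one static block. Otherwise it consists of two pieces and is called {\em split}. For a static block, let $\phi\in\{0,\ldots,T-1\}$ be the distance from its start to the first dynamic boundary at or after that start. Define
\[
\tau_u(\phi)=\max\{0,\min(\phi,u-\phi)\},\qquad
\mu=\frac{\operatorname{avg}\tau_T(\phi)}{T'},\qquad
\xi=\frac{\operatorname{avg}\tau_w(\phi)}{T'},
\]
where the averages are over the periodic sequence of values of $\phi$. In particular, $\mu$ is the fraction of time occupied by the shorter pieces of the split blocks.

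\begin{lemma}
\label{lem:compare}
For all coherence times and offsets,
\begin{align}
F(Y)&\lesssim(k+1)F(Y')+\xi, \label{eq:easy}\\
2F(Y')&\lesssim3F(Y)+\mu. \label{eq:main}
\end{align}
\end{lemma}

\begin{IEEEproof}
A static block has at most $k+1$ pieces unless $0<\phi<w$. In that case it has $k+2$, its end pieces have lengths $\phi$ and $w-\phi$, and we discard the shorter end piece. This discards a fraction $\xi$ of the time. Let $G_i$ be the union of the $i$th remaining pieces of all static blocks. If both pieces of a split block remain, the later one has index $1$ and the earlier one does not. So each $G_i$ is a matching, and~\eqref{eq:size} and~\eqref{eq:exchange} give
\[
F(Y)\lesssim\xi+\sum_{i=1}^{k+1}F(Y_{G_i})=\xi+\sum_{i=1}^{k+1}F(Y'_{G_i})\le\xi+(k+1)F(Y').
\]

For~\eqref{eq:main}, group the inner blocks into {\em layers}: the first inner block of every static block, the second, and so on. Each layer is a matching. List the layers in any order as $E_1,\ldots,E_L$, followed by the individual split blocks in order of time as $E_{L+1},E_{L+2},\ldots$. We replace $Y'$ by $Y$ on these sets one after another. Write $Y_{<i}$ for the samples of $Y$ on the sets before $E_i$, and $Y'_{>i}$ for those of $Y'$ on the sets after it. Put $W_i=(Y_{<i},Y'_{>i})$ and
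\[
a_i=F(Y_{E_i}|Y_{<i}),\qquad b_i=F(Y'_{E_i}|W_i),\qquad c_i=F(Y_{E_i}|W_i).
\]
The $i$th replacement lowers $F$ by $b_i-c_i$, so
\begin{equation}
F(Y')-F(Y)=\sum_i(b_i-c_i),\qquad F(Y)=\sum_ia_i. \label{eq:telescope}
\end{equation}

If $E_i$ is a layer, Lemma~\ref{lem:local} gives
\begin{equation}
b_i\le F(Y'_{E_i}|Y_{<i})=a_i,\qquad
b_i\le c_i+F(Y'_{E_i}|Y_{E_i},W_i)\le2c_i+\eta(E_i). \label{eq:layer}
\end{equation}

Now let $E_i$ be a split block with earlier piece $P$ and later piece $Q$, and let $n\mu_i$ be the number of slots in its shorter piece. Drop $Y'_{>i}$ from the conditioning, and apply~\eqref{eq:exchange} to the longer piece and~\eqref{eq:size} to the shorter. This gives
\[
b_i\le a_i+\mu_i+\eta(E_i).
\]
The rest of the static block containing $P$ has already been replaced. Hence~\eqref{eq:exchange} applies to $P$ given $(Y'_Q,W_i)$. Using~\eqref{eq:reflect} on $Q$,
\[
b_i=F(Y_P,Y'_Q|W_i)\le c_i+F(Y'_Q|Y_Q,W_i)\le2c_i+\eta(E_i).
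\]

In both cases, with $\mu_i=0$ for a layer, adding the two bounds on $b_i$ gives
\begin{equation}
2(b_i-c_i)\le a_i+\mu_i+2\eta(E_i). \label{eq:step}
\end{equation}
Summing over $i$ and using~\eqref{eq:telescope} proves~\eqref{eq:main}.
\end{IEEEproof}

Lemma~\ref{lem:compare} will suffice unless $T$ divides $T'$ and the grids are offset. In that case every split block may be cut in half, which makes $\mu$ too large. The remedy is to choose the last layer well.

\begin{lemma}
\label{lem:offset}
Let $T'=(L+1)T$ and $\Delta T\ne0$. If $L=0$, then $F(Y')\le2F(Y)$. If $L\ge1$, then
\begin{equation}
(4L-1)F(Y')\lesssim(6L-2)F(Y)+\frac{L}{L+1}. \label{eq:offset}
\end{equation}
\end{lemma}

\begin{IEEEproof}
There are exactly $L$ layers. Let $\In$ be their union, and let $\St$ be the union of the split blocks, which occupies a fraction $1/(L+1)$ of the time. Put $s=F(Y'_\St|Y_\In)$. The earlier pieces of the split blocks form a matching, and so do the later pieces. Applying~\eqref{eq:exchange} to each,
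\begin{equation}
s\le2F(Y_\St|Y_\In). \label{eq:split}
\end{equation}
This settles $L=0$, where $\In$ is empty.

For $L\ge1$, let $\ell=\sum_{i\le L}(b_i-c_i)=F(Y')-F(Y_\In)-s$ be the loss from replacing the layers. By~\eqref{eq:step},
\begin{equation}
2\ell\lesssim F(Y_\In). \label{eq:first}
\end{equation}
Order the layers so that $F(Y_{E_i}|Y_{\In\setminus E_i},Y'_\St)$ is largest for $i=L$, where it equals $c_L$. By~\eqref{eq:reflect},
\[
\ell\le F(Y'_\In|Y_\In,Y'_\St)\le\sum_{i\le L}F(Y'_{E_i}|Y_\In,Y'_\St)\lesssim Lc_L.
\]
Expanding $F(Y_{E_L},Y'_\St|Y_{<L})$ in both orders shows that $a_L-c_L=F(Y'_\St|Y_{<L})-s$. Since $b_L\le a_L$ by~\eqref{eq:layer},
\[
2(b_L-c_L)\le a_L+(a_L-c_L)-c_L\lesssim a_L+\frac1{L+1}-s-\frac\ell L.
\]
Using this in place of~\eqref{eq:step} for $i=L$,
\begin{equation}
\Big(2+\frac1L\Big)\ell\lesssim F(Y_\In)+\frac1{L+1}-s. \label{eq:second}
\end{equation}
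Add $L-1$ times~\eqref{eq:first} to $L$ times~\eqref{eq:second}, and substitute for $\ell$:
\[
(4L-1)F(Y')\lesssim(6L-2)F(Y_\In)+(3L-1)s+\frac L{L+1}.
\]
Now~\eqref{eq:split} and the chain rule give~\eqref{eq:offset}.
\end{IEEEproof}

\subsection{Outer Degrees of Freedom Region}
\label{sec:outer}

The following is Theorem~2 of~\cite{FN}.

\begin{theorem}
\label{thm:outer}
Without CSIT, all achievable degrees of freedom of the channel~\eqref{eq:model} satisfy
\[
d'\le1,\qquad d\le1-\frac1T,\qquad
d'+d\le\begin{cases}1&T=T',\ \Delta T=0,\\ 4/3&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
The first bound follows from~\eqref{eq:size} and~\eqref{eq:fano}. The second is the single-user bound proved in the Appendix. If $T=T'$ and $\Delta T=0$, the whole time axis is a matching, so $F(Y')=F(Y)$ and~\eqref{eq:fano} gives $d'+d\le1$.

In general, combining~\eqref{eq:fano} with~\eqref{eq:easy} for $F'$ and with~\eqref{eq:main} for $F$ gives
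\begin{align}
(k+1)d'+d&\le k+1+\xi, \label{eq:dof1}\\
2d'+3d&\le3+\mu. \label{eq:dof2}
\end{align}
Adding~\eqref{eq:dof1} to $k$ times~\eqref{eq:dof2},
\[
(3k+1)(d'+d)\le4k+1+k\mu+\xi.
\]
Thus $d'+d\le4/3$ whenever $k\mu+\xi\le1/3$. This holds if $w=0$ and $\Delta T=0$, since then $\mu=\xi=0$. Two cases remain.

{\em Non-integer ratio ($w>0$).} Let $D=\gcd(T,T')$ and $p=T/D\ge2$. Then $\phi$ cycles through the $p$ values $\phi_i=\phi_0+iD$, $0\le i<p$, where $0\le\phi_0<D$. Let $u=rD$ with $1\le r\le p$. Only the indices $i<r$ contribute to $\sum_i\tau_u(\phi_i)$. For $i<(r-1)/2$,
\[
\tau_u(\phi_i)+\tau_u(\phi_{r-1-i})\le\phi_i+u-\phi_{r-1-i}=(2i+1)D,
\]
and for odd $r$ the unpaired term is at most $rD/2$. Hence
\[
\sum_i\tau_u(\phi_i)\le\frac{(r^2+1)D}{4}\le\frac{prD}{3},
\]
where the last step uses $p\ge\max(r,2)$. So $\operatorname{avg}\tau_u(\phi)\le u/3$. Taking $u=T$ and $u=w$ gives $k\mu+\xi\le(kT+w)/(3T')=1/3$.

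{\em Integer ratio with offset ($w=0$, $\Delta T\ne0$).} Here $\xi=0$. If $k=1$, then~\eqref{eq:dof1} reads $2d'+d\le2$, while Lemma~\ref{lem:offset} and~\eqref{eq:fano} give $d'+2d\le2$. Their sum is the claim. If $L=k-1\ge1$, the same two sources give
\begin{align*}
(L+2)d'+d&\le L+2,\\
(4L-1)d'+(6L-2)d&\le6L-2+\frac L{L+1}.
\end{align*}
Adding these with weights $2L-1$ and $L+1$ gives
\[
3(2L^2+2L-1)(d'+d)\le4(2L^2+2L-1),
\]
as required.
\end{IEEEproof}

\begin{remark}
The sum bound was proved with $\Hset$ known to every receiver. In that setting $4/3$ is attained for $T=T'$ and suitable offsets~\cite{Jafar,Zhou}.
\end{remark}

\begin{remark}
In~\cite{FN} the value $4/3$ is obtained by adding $d'/2+d\le1$ and $d'+d/2\le1$. The second inequality is false in general, so the asymmetry of Lemma~\ref{lem:compare} is not an artifact of the method. Take $N_t=3$ and $m=m'=1$. Let the dynamic blocks be $\{0,1\},\{2,3\},\ldots$ and the static blocks $\{1,\ldots,4\},\{5,\ldots,8\},\ldots$. In slots $0,\ldots,7$, and likewise in each later period, send
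\[
\mathbf u_1,\quad\mathbf u_1+\mathbf v,\quad\mathbf v,\quad\mathbf s_1,\quad
\mathbf u_2+\mathbf v,\quad\mathbf u_2,\quad\mathbf s_2,\quad\mathbf s_3.
\]
Each $\mathbf u_i$ carries two static symbols on two antennas, each $\mathbf s_i$ carries one, and $\mathbf v$ carries three dynamic symbols. The static user subtracts $y'(2)$ from $y'(1)$ and $y'(4)$, and solves for all seven of its symbols. The dynamic user sees $\mathbf v$ through three independent channels in $y(1)-y(0)$, $y(2)$ and $y(4)-y(5)$. With CSIR this achieves $(d',d)=(7/8,3/8)$.

To remove the free CSIR, stretch each slot to $T/2$ slots, spend three of them on pilots, and run the scheme in parallel on the rest. Then $T'=2T$ and $d'+d/2=\frac{17}{16}(1-\frac6T)$, which exceeds $1$ for even $T>102$.
\end{remark}

\section{Conclusion}

The no-CSIT outer bound of Fadel and Nosratinia was proved in full by comparing two receivers directly. The comparison uses two facts about the fading: the receivers are interchangeable on a matching, and a static output can be recovered from a dynamic output and its reflection. The rest is the chain rule and a count of block boundaries. The exact degrees of freedom region for unequal coherence times is not determined by this argument.

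\appendices
\section{Single-User Bound for the Dynamic Users}

The channels of the other users are independent of $(M,X,Y)$. So the equivalence argument of Section~\ref{sec:reduce} shows that $M$ is decodable from $Y$ alone. Pad the codeword with zeros to fill $B\le n/T+2$ dynamic blocks. Let $\X_b\in\mathbb C^{N_t\times T}$ and $\y_b\in\mathbb C^T$ be the input and output in block $b$. The channel is memoryless across blocks, so $I(M;Y)\le\sum_bI(\X_b;\y_b)$.

Given $\X_b$, the output is Gaussian, and its covariance has determinant $\det(\mathbf I+\X_b^\dagger\X_b)\ge1+\|\X_b\|_F^2$. Thus
\[
h(\y_b|\X_b)\ge T\log(\pi e)+\Ex\log(1+\|\X_b\|_F^2).
\]
For $\epsilon>0$, let $q$ be the probability density on $\mathbb C^T$ proportional to $(1+\|\y\|^2)^{-T-\epsilon}$. We have $\Ex[\|\y_b\|^2\,|\,\X_b]=T+\|\X_b\|_F^2$. Nonnegativity of relative entropy and Jensen's inequality therefore give
\[
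h(\y_b)\le-\Ex\log q(\y_b)\le(T+\epsilon)\,\Ex\log(1+\|\X_b\|_F^2)+C,
\]
where $C$ depends only on $T$ and $\epsilon$. Subtracting, summing over $b$, and using Jensen's inequality again,
\[
I(M;Y)\le B(T-1+\epsilon)\log(1+T\rho)+BC.
\]
By Fano's inequality $d\le(T-1+\epsilon)/T$. Letting $\epsilon\to0$ gives $d\le1-1/T$.

\end{document}
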